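\documentclass[onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{pf}{\noindent\textit{Proof.}\ }{\hfill$\square$\medskip}
\newcommand{\T}{\mathcal{T}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{THE NUMBER OF QUASINORMAL MODES OF CANONICAL
ACOUSTIC BLACK HOLES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that each multipole of the canonical acoustic black hole has only
finitely many quasinormal modes. Their number is
$N_l=\{[l(l+1)+\gamma]/E_*\}^{5/4}+O(1)\approx1.48\,l^{5/2}$, where the
constants $E_*$ and $\gamma$ are fixed by a radial cubic oscillator. The
infinite tower of highly damped modes reported in earlier work lies behind the
branch cut of the Green function. After a finite time, the response of each
multipole is exactly a finite sum of damped oscillations plus an integral
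around the cut.
\end{abstract}

\maketitle

\section{Introduction}

Sound in a transonic flow obeys the wave equation of a black hole spacetime
\cite{Unruh}. The simplest three-dimensional example is the canonical acoustic
black hole \cite{Visser}. Its response to a disturbance consists of a prompt
signal, a ringing stage governed by the quasinormal modes (QNMs), and a tail.
Berti, Cardoso and Lemos \cite{Berti} computed the lowest QNMs by the WKB method
and predicted the tail $t^{-2l-6}$. Xi and Li \cite{Xi} studied both stages by
numerical evolution and described how the fundamental mode depends on the
angular momentum $l$. Dolan, Oliveira and Crispino \cite{Dolan} revised those
frequencies and expanded the low overtones at large $l$. Matyjasek, Benda and
Stafi\'nska \cite{Matyjasek} have since computed low overtones to about nine
decimal places.

What is known about the rest of the spectrum comes from the monodromy method of
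Motl and Neitzke \cite{Motl}. For the two-dimensional draining bathtub this
method gives no asymptotic frequencies \cite{Berti}. For the canonical hole it
gives, for each $l$, an infinite tower
\begin{equation}\label{tower}
\pi\omega_n=\ln\frac{3-\sqrt5}{2}-i(2n+1)\pi+o(1),\qquad n\to\infty,
\end{equation}
in units where the horizon radius and the speed of sound are one. The tower was
found in Ref.~\cite{Berti}. Daghigh and Green \cite{Daghigh} corrected a factor
of four and added the next term. Both papers regard these frequencies as QNMs.
However, the Green function has a cut on the negative imaginary $\omega$ axis,
and the logarithm in Eq.~(\ref{tower}) is negative. One must therefore check on
which sheet the tower lies. Poles behind the cut are known to occur for the
Schwarzschild black hole \cite{Leung}.

In this paper we show that the tower (\ref{tower}) lies behind the cut, and that
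the physical spectrum of each multipole is finite. We also count that spectrum,
with an error that stays bounded as $l\to\infty$. To our knowledge both the
finiteness and the count are new. The use of monodromy at the horizon and of a
local problem at $r=0$ follows Ref.~\cite{Motl}; see also Ref.~\cite{Castro}.
Our local problem is of the type studied by Sibuya \cite{Sibuya} and by Dorey
and Tateo \cite{Dorey}. The main new step is an exact flux inequality, which
controls the QNM condition along the cut without any WKB approximation.

\section{FORMALISM AND BASIC EQUATIONS}

\subsection{Wave equation}

The metric is $ds^2=-f\,dt^2+f^{-1}dr^2+r^2d\Omega^2$ with $f=1-r^{-4}$. We put
$s=-i\omega$ and $L=l(l+1)$. A sound wave $e^{st}R(r)Y_l(\theta,\phi)$ satisfies
\begin{equation}\label{radial}
(r^2fR')'=(s^2r^2/f+L)R .
\end{equation}
It is useful to allow all real $l\ge0$. With
$r_*=r+\frac14\ln\frac{r-1}{r+1}+\frac12\arctan\frac1r$, the function $\Phi=rR$
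obeys
\[
\partial_{r_*}^2\Phi=(s^2+V)\Phi,\qquad V=f\,(Lr^{-2}+4r^{-6}).
\]
Let $P=r^2fR'$. The first-order system for $(R,P)$ is regular at $r=0$, and the
Wronskian $[R_1,R_2]=R_1P_2-P_1R_2$ is constant.

Let $H(r;s)$ be the solution with $rH\sim e^{sr_*}$ at the horizon. It is
$(r-1)^{s/4}$ times a function analytic at $r=1$, and its only possible poles in
$s$ are $-2,-4,\dots$. Let $U(r;s)$ be the solution with $rU\sim e^{-sr_*}$ as
$r\to\infty$ along $\arg r=-\arg s$. It is analytic on the Riemann surface of
$\ln s$. Write
\begin{equation}\label{AB}
U(s)=A(s)H(-s)+B(s)H(s),\qquad A(s)=[U,H]/2s .
\end{equation}
The Laplace transform of the retarded Green function $G(t;r,r')$ of
$\partial_t^2-\partial_{r_*}^2+V$ is
\[
\hat G(s)=rr'\,H(r_<;s)\,U(r_>;s)/2sA(s).
\]
The QNMs are the zeros of $A$ on the physical sheet $|\arg s|<\pi$. We denote
their number, with multiplicity, by $N_l$. They occur in conjugate pairs, and
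both members are counted. Since $V\ge0$, there are none with $\re s>0$. For
imaginary $s\ne0$, flux conservation gives $|A|^2-|B|^2=1$. So it suffices to
study the quadrant $\pi/2\le\arg s\le\pi$.

\subsection{An exact QNM condition}

On the diagonals $r=e^{\pm i\pi/4}y$, Eq.~(\ref{radial}) becomes
\begin{equation}\label{diag}
(pu')'=(k^2w+L)u,\qquad p=y^2+y^{-2},\quad w=\frac{y^6}{1+y^4},\quad
k=se^{\pm i\pi/4}.
\end{equation}
Put $\xi(y)=\int_0^y z^4(1+z^4)^{-1}dz$, so that
$r_*=e^{\pm i\pi/4}(\xi+\pi/2\sqrt2)$. For $|\arg k|<\pi/2$ let $u(y;k)$ be the
solution with $yu\sim e^{-k\xi}$ as $y\to+\infty$, and continue it analytically
in $k$. Define
\[
J(k)=u(0),\qquad X(k)=-(pu')(0),\qquad M(k)=X/J .
\]
A superscript $+$ or $-$ denotes continuation of a solution of
Eq.~(\ref{radial}) from $r>1$ to $r=0$, passing just above or below $r=1$. These
paths can be deformed to the diagonals. Comparing normalizations at infinity, we
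find that $U^\pm$ has the values
\begin{equation}\label{data}
(R,P)|_{r=0}=e^{-\pi s(1\pm i)/4}\bigl(e^{\mp i\pi/4}J(k),\,-X(k)\bigr),
\qquad k=se^{\pm i\pi/4}.
\end{equation}
From now on $-s$ means $se^{-i\pi}$. Subscripts $1$ and $2$ on $J$, $X$ and $M$
denote values at $k_1=se^{-3\pi i/4}$ and $k_2=se^{-i\pi/4}$.

\begin{lemma}\label{exact}
The function $g(s)=(1-e^{i\pi s})A(s)A(-s)$ satisfies
\begin{equation}\label{g}
g(s)=1+e^{i\pi s}\T(s),\qquad
\T(s)=\frac{e^{i\pi/4}J_2X_1-e^{-i\pi/4}X_2J_1}{2s}.
\end{equation}
It is positive on the positive imaginary axis. Its zeros in the open quadrant
are the QNMs there, with the same multiplicities.
\end{lemma}

\begin{pf}
Let $I=U(-s)$, and let $\tilde I$ be its continuation once counterclockwise
around $r=1$. This circuit multiplies $H(\pm s)$ by $e^{\pm i\pi s/2}$. Hence
Eq.~(\ref{AB}) gives
\begin{equation}\label{mono}
I-e^{i\pi s/2}\tilde I=(1-e^{i\pi s})A(-s)H(s).
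\end{equation}
Take the Wronskian with $U(s)$ and continue below $r=1$, so that $\tilde I$
becomes $I^+$. Since $[U,I]=2s$, we get $2s-e^{i\pi s/2}[U^-,I^+]=2sg$. By
Eq.~(\ref{data}), $[U^-,I^+]=-2se^{i\pi s/2}\T$, which proves Eq.~(\ref{g}). On
the positive imaginary axis $g=(1-e^{-\pi|s|})|A|^2$. In the open quadrant
$(1-e^{i\pi s})A(-s)$ does not vanish.
\end{pf}

A QNM thus satisfies $|\T|=e^{\pi\im s}>1$. The count will be decided by where
$|\T|$ drops below one on the cut.

\subsection{The oscillator at $r=0$}

For large $|k|$, Eq.~(\ref{diag}) reduces near the origin to
\begin{equation}\label{model}
(\rho^{-2}v')'=(\rho^6+b)v,\qquad \rho v\sim e^{-\rho^5/5}\quad(\rho\to+\infty).
\end{equation}
This is a radial cubic oscillator in the variable $\rho^2$. The functions
$j(b)=v(0)$ and $\kappa(b)=-(\rho^{-2}v')(0)$ are entire, and $j$ vanishes only
on the negative axis. We define
\[
m(b)=\frac{\kappa}{j},\qquad
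\tilde m(b)=\frac1{j^2}\int_0^\infty(\rho^2v'^2-\rho^{10}v^2)\,d\rho .
\]
For $E\ge0$ and $b=Ee^{-3\pi i/5}$ we put
\[
S(E)=-\frac{\im[e^{i\pi/5}m(b)]}{\sin(\pi/5)},\qquad
\tilde S(E)=-\frac{\im[e^{i\pi/5}b\,\tilde m(b)]}{\sin(\pi/5)} .
\]
At $b=0$ the solution is $v=(2/5\pi)^{1/2}\rho^{3/2}K_{3/10}(\rho^5/5)$. Its
expansion at the origin, together with the standard integral of $x^aK_\nu(x)^2$
(Ref.~\cite{GR}, 6.576.4), gives
\begin{equation}\label{zero}
j(0)\kappa(0)=\frac1{\sin(3\pi/10)},\qquad
\frac{m(0)}{m'(0)}=
\frac{10^{6/5}\,\Gamma(\frac3{10})\Gamma(\frac45)}
{\Gamma(\frac1{10})\Gamma(\frac25)^2}=1.17926\ldots
\end{equation}
Here we used $m'(b)=j^{-2}\int_0^\infty v^2d\rho$.

\begin{lemma}\label{threshold}
$S$ has exactly one zero $E_*$ on $[0,\infty)$. It satisfies $S'(E_*)>0$ and
$0.7288<E_*<0.735$.
\end{lemma}

\begin{pf}
Let $\lambda_i$ be the Dirichlet eigenvalues of
$\mathcal H=-\partial_\rho\rho^{-2}\partial_\rho+\rho^6$ on $L^2(0,\infty)$. The
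positive function $\psi=\rho^3e^{-3\rho^4/8}$ has
$\mathcal H\psi/\psi=\frac{21}2-\frac94\rho^4+\rho^6>8.8$. Pairing it with the
ground state gives $\lambda_i>8.8$.

Let $v_0$ be $v/j$ at $b=0$, and let $a_i$ be its coefficients in the
orthonormal eigenbasis. We have $v/j=v_0-b(\mathcal H+b)^{-1}v_0$, and Green's
identity gives $m(b)-m(0)=b\int v_0v/j$. Therefore
\[
m(b)=m(0)+\sum_ia_i^2\lambda_i\frac{b}{b+\lambda_i},\qquad
S(E)=-m(0)+\sum_ia_i^2\lambda_i\,h(E/\lambda_i),
\]
where
\[
h(x)=\frac{x(\varphi-x)}{1-x/\varphi+x^2},\qquad \varphi=\frac{1+\sqrt5}{2}.
\]
The derivative $h'$ has the sign of $\varphi-2x-x^2$, which is positive for
$0\le x<1/\varphi$. Hence $S'>0$ on $[0,5]$. Moreover
$\varphi x(1-x^2/0.9)\le h(x)<\varphi x$ for $x>0$, and $\sum a_i^2=m'(0)$. By
Eq.~(\ref{zero}), $m(0)/\varphi m'(0)=0.72882\ldots$. These bounds give
$S(0.7288)<0<S(0.735)$.

It remains to treat $E\ge5$. For $x\ge0$,
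\[
h(x)\ge\frac32\,\frac{3x}{(1+3x)^2}-\frac{3x}{1+3x},
\]
because after clearing denominators the difference is $x$ times a quadratic with
positive coefficients. Thus $S(E)\ge\frac32bm'(b)-m(b)$ at the real point
$b=3E$.

Let $\nu_n=j^{-2}\int\rho^nv^2d\rho$ at this point, so that $m'=\nu_0$. If
$\rho^6$ is replaced by $a\rho^6$ in Eq.~(\ref{model}), rescaling $\rho$ gives
$m(c^{10}a,c^4b)=c^3m(a,b)$. Differentiating in $c$, we obtain
$3m=10\nu_6+4b\nu_0$. Next, multiply Eq.~(\ref{model}) by $\rho^6v$ and
integrate by parts. With H\"older's inequality this gives
$b\nu_6\le9\nu_2\le9\nu_6^{1/3}\nu_0^{2/3}$, so $\nu_6\le27b^{-3/2}\nu_0$.
Altogether $S(E)\ge\nu_0(b/6-90b^{-3/2})$, which is positive for $b\ge15$.
\end{pf}

We can now define the scale at which the spectrum ends:
\begin{equation}\label{sigma}
\gamma=\frac{\tilde S(E_*)}{E_*S'(E_*)},\qquad
\sigma_l=\left[\frac{l(l+1)+\gamma}{E_*}\right]^{5/4}.
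\end{equation}

\section{ANALYTIC RESULTS}

\begin{theorem}\label{main}
\textup{(i)} For every $l\ge0$ the number $N_l$ of QNMs is finite. The
frequencies (\ref{tower}) are zeros of the continuation of $A$ from $\re\omega>0$
through the cut, and lie off the physical sheet.

\textup{(ii)} As $l\to\infty$,
\[
N_l=\sigma_l+O(1),\qquad \max_{\rm QNM}|\im\omega|=\sigma_l+O(1).
\]
In particular $N_l/l^{5/2}\to E_*^{-5/4}$, and $1.469<E_*^{-5/4}<1.486$.

\textup{(iii)} For every $l$ and every compact set of radii $r,r'>1$ there is a
time $t_0$ such that, for $t>t_0$,
\begin{equation}\label{expansion}
G(t;r,r')=\sum_{\rm QNM}\operatorname{Res}\,e^{st}\hat G(s)
+\frac1{2\pi i}\int_{\mathcal C}e^{st}\hat G(s)\,ds .
\end{equation}
The sum is finite and the integral converges absolutely. The loop $\mathcal C$
follows the two edges of the cut. It is indented around $s=0$ and around any
poles on the edges, and it encloses no QNM.
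\end{theorem}

The proof needs information on $\T$ at high frequency, on the cut, and near
$s=0$. We take these in turn.

\subsection{High frequencies}

\begin{lemma}\label{scaling}
Put $\epsilon=k^{-4/5}$ and $b=L\epsilon$. Let $|k|\to\infty$ with
$|\arg k|\le7\pi/8$ and $b$ bounded. Then
$k^{-1/5}u(k^{-1/5}\rho)-v(\rho;b)\to0$ locally uniformly in $\rho$, and
\[
J=k^{1/5}[j(b)+o(1)],\qquad X=k^{4/5}[\kappa(b)+o(1)].
\]
If $j(b)$ stays away from zero, then
$M=k^{3/5}[m(b)+\epsilon\tilde m(b)+O(\epsilon^2)]$. All estimates are uniform.
\end{lemma}

\begin{pf}
\emph{Step 1: the tortoise map.} Remove from the plane of a variable $z$ the
square with vertices $(\pm1\pm i)\pi/4$. To each side attach a half-infinite
strip whose two long edges are identified. The four vertices become one point,
of total angle $10\pi$. Add the five points at infinity. On the resulting
compact surface, $dz$ has a zero of order four, four simple poles of residue
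$\frac14,\frac i4,-\frac14,-\frac i4$, and a double pole. The surface is
therefore a sphere.

Choose a coordinate $r$ that puts the zero at $0$, the double pole at $\infty$,
and the end of the cylinder on the right side at $1$. The symmetry $z\to iz$
becomes $r\to ir$. It follows that $dz=r^4dr/(r^4-1)$ and $z=r_*$.

Seen from a vertex, the exterior of the square contains the sector of half-angle
$3\pi/4$ about the diagonal. Hence $y(\xi)$ is analytic and nonzero for
$|\arg\xi|<3\pi/4$. In closed subsectors, $y\sim(5\xi)^{1/5}$ at $0$ and
$y\sim\xi$ at $\infty$.

\emph{Step 2: convergence.} The function $yu$ satisfies
$\partial_\xi^2(yu)=(k^2+Q)yu$, with $Q=(1+y^{-4})(Ly^{-2}-4y^{-6})$. By Step 1,
$|Q|\le C(L|\xi|^{-6/5}+|\xi|^{-2})$ on the ray $\arg\xi=-\frac34\arg k$. There
$\zeta=k\xi$ has $|\arg\zeta|\le7\pi/32$, and $\psi=e^\zeta yu$ solves
\[
\psi(\zeta)=1+\frac12\int_\zeta^\infty\bigl(1-e^{-2(\zeta'-\zeta)}\bigr)
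k^{-2}Q\,\psi(\zeta')\,d\zeta'.
\]
Rotating the ray together with $k$ gives the analytic continuation of $u$. The
potential $k^{-2}Q$ is bounded by $C(|b||\zeta|^{-6/5}+|\zeta|^{-2})$. It
approaches $b(5\zeta)^{-6/5}-\frac4{25}\zeta^{-2}$ pointwise, and this is the
potential of Eq.~(\ref{model}) for $\rho v$ as a function of $\zeta=\rho^5/5$.
Iteration and dominated convergence show that $\psi$ and $\psi'$ are bounded for
$|\zeta|\ge1$ and approach their counterparts for Eq.~(\ref{model}).

In terms of $\rho=k^{1/5}y$, the vector $Z=(\hat u,q)=(k^{-1/5}u,-k^{-4/5}pu')$
satisfies
\begin{equation}\label{system}
\frac{d\hat u}{d\rho}=-\frac{\rho^2q}{1+\epsilon\rho^4},\qquad
\frac{dq}{d\rho}=-\Bigl(b+\frac{\rho^6}{1+\epsilon\rho^4}\Bigr)\hat u .
\end{equation}
This system is regular at $\rho=0$ and reduces to Eq.~(\ref{model}) at
$\epsilon=0$. So the convergence extends to compact sets of $\rho$, which proves
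the first claims.

\emph{Step 3: the expansion of $M$.} Follow the image of the ray from $y=0$ to
$|y|=y_1$, a small fixed number. On this curve
$\rho^5/5=\zeta[1+O(y_1^4)]$, so $|\arg\rho^5|\le\pi/4$. By Step 2,
$Z=O(e^{-c|\rho|^5})$ there, for some $c>0$.

The same bound holds for $Z_0=(v,-\rho^{-2}v')$. It also holds for a solution
$Z_1$ of the equation obtained from (\ref{system}) at first order in $\epsilon$.
To construct $Z_1$, use variation of constants, integrating the coefficient of
the growing solution from infinity and that of $Z_0$ from zero.

After decreasing $c$, the vector $Z_0+\epsilon Z_1$ solves (\ref{system}) up to
$O(\epsilon^2e^{-c|\rho|^5})$. The system is trace-free, so the derivative of
$\det(Z,Z_0+\epsilon Z_1)$ obeys the same bound. This determinant is
exponentially small in $|k|$ at the far end of the curve. Hence it is
$O(\epsilon^2)$ at $\rho=0$, and
\[
k^{-3/5}M=m+\epsilon j^{-2}\det(Z_0,Z_1)|_{\rho=0}+O(\epsilon^2).
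\]
Finally, $\frac{d}{d\rho}\det(Z_0,Z_1)=\rho^{10}v^2-\rho^2v'^2$, so the
coefficient of $\epsilon$ is $\tilde m$.
\end{pf}

Put $E=L(-s)^{-4/5}$, $b_1=Ee^{-i\pi/5}$ and $b_2=Ee^{-3\pi i/5}$. Let
$|s|\to\infty$ in $\pi/2\le\arg s\le9\pi/8$ with $E$ bounded.
Lemma~\ref{scaling} gives, uniformly,
\begin{equation}\label{limit}
\T(s)=T(E)+o(1),\qquad
T(E)=\tfrac12\bigl[e^{2\pi i/5}\kappa(b_2)j(b_1)-e^{3\pi i/5}j(b_2)\kappa(b_1)\bigr].
\end{equation}
The function $T$ is entire. By Eq.~(\ref{zero}),
\[
T(0)=\frac{\cos(2\pi/5)}{\sin(3\pi/10)}=\frac{3-\sqrt5}{2}<\frac12 .
\]
As a check on Lemma~\ref{scaling}, integration by parts gives
$\tilde m(0)=\frac49m'(0)$. The first correction to $M$ at fixed $l$ is therefore
proportional to $4+9l(l+1)$, the combination found in Ref.~\cite{Daghigh}.

\subsection{The branch cut}

\begin{lemma}\label{cut}
For all sufficiently large real $l$, the values of $\T$ at $s=\sigma e^{i\pi}$
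satisfy
\[
|\T|>1\quad\text{for }0<\sigma\le\sigma_l-1,\qquad
|\T|<1\quad\text{for }\sigma\ge\sigma_l+1 .
\]
Moreover $|T(E_*)|=1$.
\end{lemma}

\begin{pf}
Here $k_1=\sigma e^{i\pi/4}$ and $k_2=\sigma e^{3\pi i/4}$. Put
$\mu_1=e^{i\pi/4}M_1$ and $\mu_2=e^{-i\pi/4}M_2$. Steps 1 and 2 hold for all
$\sigma>0$ and $L\ge0$.

\emph{Step 1: exact relations.} Multiplying Eq.~(\ref{diag}) at $k=k_1$ by
$\bar u$ and integrating gives
\begin{equation}\label{energy}
X_1\bar J_1=\int_0^\infty\bigl[p|u'|^2+(L+i\sigma^2w)|u|^2\bigr]dy .
\end{equation}
Thus $J_1\ne0$, and $\beta=\im\mu_1$ satisfies $\beta>|\re\mu_1|$.

To control $\mu_2$, consider $U^+$ at the real frequency $s=i\sigma$. Its data
(\ref{data}) involve the same $k_2$. Equation (\ref{radial}) is real on
$0<r<1$, so $\im(\bar RP)$ is constant there. Passing above $r=1$ adds $i\pi/4$
to $r_*$. We evaluate $-\im(\bar RP)$ at $r=0$ by Eq.~(\ref{data}), and at
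$r\to1^-$ by Eq.~(\ref{AB}):
\[
e^{\pi\sigma/2}\re\bigl(e^{-i\pi/4}X_2\bar J_2\bigr)
=\sigma\bigl(e^{\pi\sigma/2}|A(i\sigma)|^2-e^{-\pi\sigma/2}|B(i\sigma)|^2\bigr).
\]
Since $|A|^2-|B|^2=1$, it follows that $J_2\ne0$ and
\begin{equation}\label{flux}
|J_2|^2\re\mu_2\ge\sigma .
\end{equation}

Now return to $s=\sigma e^{i\pi}$. The data of $I^-$ involve $\bar k_1$, so the
identity $[U^-,I^-]=2s$ gives
\begin{equation}\label{wronsk}
|J_1J_2|\,d=2\sigma,\qquad d=|\mu_2-\bar\mu_1| .
\end{equation}
By Eq.~(\ref{g}), $|\T|=|\mu_2-\mu_1|/|\mu_2-\bar\mu_1|$. As $\im\mu_1>0$,
\begin{equation}\label{sign}
|\T|-1\ \text{ has the sign of }-\im\mu_2 .
\end{equation}

\emph{Step 2: large $E$.} Suppose that $\im\mu_2\ge0$. Then $d\ge\beta$ and
$\re\mu_2\le\beta+d\le2d$, so $d^2\ge\frac12\beta\re\mu_2$. Equations
(\ref{flux}) and (\ref{wronsk}) now give $\beta|J_1|^2\le8\sigma$. By
Eq.~(\ref{energy}),
\begin{equation}\label{bound}
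L\int_0^\infty|u(y;k_1)|^2dy\le8\sqrt2\,\sigma .
\end{equation}

We claim that $|u(y;k_1)|$ is nondecreasing in $L$. Let $\chi$ be a nonzero
solution of Eq.~(\ref{diag}) that vanishes at $y$. The normalization of $u$ at
infinity does not depend on $L$, so Green's identity for $\chi$ and
$\partial_Lu$ gives
\[
\partial_L\ln u(y)=\int_y^\infty
\Bigl(\frac{p\chi'}{\chi}-\frac{pu'}{u}\Bigr)^{-1}dy' .
\]
Both $p\chi'/\chi$ and $-pu'/u$ have positive real part, by the analogues of
Eq.~(\ref{energy}) on $(y,y')$ and $(y',\infty)$. This proves the claim.

At $L=0$ the integral in (\ref{bound}) is at least $c\,\sigma^{1/5}$ for all
$\sigma>0$. For large $\sigma$ this follows from Lemma~\ref{scaling}. For bounded
$\sigma$ we use $Q=O(\xi^{-6})$. The Volterra equation on the real axis then
gives $|yue^{k_1\xi}|\ge\frac12$ for $y\ge y_0$, with $y_0$ independent of
$\sigma$, and the integral is bounded below by a positive constant.

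Hence (\ref{bound}) forces $E=L\sigma^{-4/5}\le E_0$ for an absolute constant
$E_0$, which we take larger than $E_*$. So $|\T|>1$ whenever $E>E_0$.

\emph{Step 3: bounded $E$.} If $E\le E_0$ and $L$ is large, then $\sigma$ is
large. Lemma~\ref{scaling} applies at $k_2$, with $b=b_2$ and $\epsilon=b_2/L$.
It gives
\[
-\im\mu_2=\sigma^{3/5}\sin\frac\pi5\,
\bigl[S(E)+L^{-1}\tilde S(E)+O(L^{-2})\bigr].
\]
By Lemma~\ref{threshold}, the bracket has the sign of $E-E_*(1-\gamma/L)$ outside
a window of width $O(L^{-2})$. In terms of $\sigma=(L/E)^{5/4}$, this window is
$\sigma=\sigma_l+O(L^{-3/4})$. With (\ref{sign}), the two inequalities follow. In
particular $|\T|=1$ somewhere in the window, and Eq.~(\ref{limit}) gives
$|T(E_*)|=1$.
\end{pf}

\subsection{Low frequencies}

\begin{lemma}\label{low}
For each $L_1$ there is $\delta>0$ such that $g(s)\ne0$ for $0<|s|\le\delta$,
$\pi/2\le\arg s\le\pi$ and $0\le L\le L_1$.
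\end{lemma}

\begin{pf}
Otherwise $A(s_n)=0$ along a sequence with $s_n\to0$, $\arg s_n\to\theta$ and
$L_n\to L$. For large complex $r_*$, the function $F=r_*^{-1/2}\Phi$ satisfies
\[
(r_*\partial_{r_*})^2F=\bigl[L_n+\tfrac14+s_n^2r_*^2+O(r_*^{-4})\bigr]F .
\]
On the ray $\arg r_*=-\arg s_n$, the bracket has positive real part beyond a
radius independent of $n$. There $|F|^2$ is convex in $\ln|r_*|$. For $\Phi=rU$
it also tends to zero, so it is nonincreasing.

But $U(s_n)$ is proportional to $H(s_n)$, which converges locally uniformly to
the static solution $H(0)$. Hence $r_*^{-1/2}rH(r;0)$ is bounded at infinity on
the ray $\arg r_*=-\theta$.

On the other hand, Eq.~(\ref{radial}) shows that $H(r;0)$ is positive and
nondecreasing for $r>1$. At $s=0$, infinity is a regular singular point with
behaviours $r^l$ and $r^{-l-1}$. So $H(r;0)\sim Cr^l$ with $C\ne0$ along every
ray, which is a contradiction.
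\end{pf}

\subsection{Proof of Theorem \ref{main}}

\emph{Part (i).} Fix $l$. Then $E\to0$ as $|s|\to\infty$, so $\T\to T(0)<\frac12$.
Since $|e^{i\pi s}|\le1$ in the closed quadrant, we have $|g-1|\le\frac12$ there
for large $|s|$. By Lemma~\ref{low} there are no zeros near the origin either.
The function $g$ is analytic on a neighbourhood of the remaining compact set, so
it has finitely many zeros in the closed quadrant.

For $\arg s>\pi$, Eq.~(\ref{limit}) and Rouch\'e's theorem give zeros
\[
s_n=-(2n+1)+\frac i\pi\ln T(0)+o(1),\qquad n\to\infty .
\]
They have $\im s_n<0$, so they lie behind the cut. They are zeros of $A(s)$,
because $(1-e^{i\pi s})A(-s)\ne0$ there. Their mirror images, reached from
$\re\omega>0$, are the frequencies (\ref{tower}).

\emph{Part (ii).} Let $l$ be large. By Eq.~(\ref{limit}), $\T$ is bounded in the
quadrant for $|s|\ge\sigma_l/2$, uniformly in $l$. Choose $\eta>0$, independent
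of $l$, such that
\begin{equation}\label{top}
|g-1|\le\tfrac12\qquad\text{for } |s|\ge\sigma_l/2,\ \ \im s\ge\eta,\ \ \re s\le0 .
\end{equation}
Since $|T(E_*)|=1$, we can choose $\sigma_-\in[\sigma_l-3,\sigma_l-1]$ and
$\sigma_+\in[\sigma_l+1,\sigma_l+3]$ with $e^{-i\pi\sigma_\pm}T(E_*)=1$. At
bounded distance from $-\sigma_l$, Eq.~(\ref{limit}) becomes
\begin{equation}\label{local}
g(s)=1+e^{i\pi(s+\sigma_-)}+o(1).
\end{equation}
In particular $\re g>0$ on the segments $\re s=-\sigma_\pm$, $0\le\im s\le\eta$.

Consider first the half-strip $\re s\le-\sigma_+$, $0\le\im s\le\eta$. We have
$\re g>0$ on its boundary and at its far end, by Lemma~\ref{cut}, (\ref{top})
and part (i). So it contains no zeros. The rectangle between $-\sigma_+$ and
$-\sigma_-$ contains at most three, by Eq.~(\ref{local}). All the other zeros in
the quadrant have $\re s>-\sigma_-$, by (\ref{top}). Call their number $n_-$.
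Then $N_l=2n_-+O(1)$.

For $0<\sigma\le\sigma_l-1$, start at $i\delta$ with $\arg g=0$. Follow the arc
$|s|=\delta$ to the cut, and then follow the cut to $-\sigma$. By Lemmas
\ref{cut} and \ref{low}, $g$ does not vanish on this path if $\delta$ is small.
Let $\vartheta(\sigma,l)$ be the final value of $\arg g$. It does not depend on
$\delta$. It is continuous in $(\sigma,l)$ for large real $l$, because $\delta$
can be chosen locally uniformly in $l$.

On this part of the cut, $g=e^{-i\pi\sigma}\T\,(1+e^{i\pi\sigma}/\T)$, and the
last factor has positive real part. Therefore
\[
\Theta(\sigma,l)=\vartheta(\sigma,l)+\pi\sigma
-\operatorname{Arg}\bigl(1+e^{i\pi\sigma}/\T\bigr)
\]
is a continuous branch of $\arg\T$. Now consider the set of $(\sigma,l)$ with
$\sigma_l-5\le\sigma\le\sigma_l-1$ and $l\ge l_0$. It is connected, and
$|\T-T(E_*)|<\frac12$ on it if $l_0$ is large. Hence $\Theta$ is bounded there,
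and it converges as $l\to\infty$. This gives
\begin{equation}\label{phase}
\vartheta(\sigma_-,l)=-\pi\sigma_-+O(1).
\end{equation}

We apply the argument principle on the following contour. It runs from $i\delta$
up the imaginary axis, along a large arc to the line $\im s=\eta$, along this
line to $-\sigma_-+i\eta$, and down to $-\sigma_-$. On all these pieces
$\re g>0$. It returns to $i\delta$ along the cut and the small arc. Thus
\[
2\pi n_-=\operatorname{Arg}g(-\sigma_-)-\vartheta(\sigma_-,l)=\pi\sigma_-+O(1),
\]
and $N_l=\sigma_l+O(1)$.

The same argument applies with $\sigma_--2$ in place of $\sigma_-$. By
Eq.~(\ref{local}) and the convergence of $\Theta$, it gives exactly one zero
fewer. So there is a QNM with $|\re s|\ge\sigma_--2$, while all QNMs have
$|\re s|\le\sigma_+$. This proves the statement on the largest damping rate. The
numerical bounds follow from Lemma~\ref{threshold}.

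\emph{Part (iii).} By Eq.~(\ref{mono}),
\[
\hat G=\frac{rr'\,(I-e^{i\pi s/2}\tilde I)(r_<)\,U(r_>)}{2s\,g(s)} .
\]
For large $|s|$ in the quadrant we have $|g|\ge\frac12$. Also $U$, $I$ and
$\tilde I$ are $O(e^{C|s|})$. To see this, use the Volterra equation on the ray
that defines each solution, down to a fixed radius. Then use Gr\"onwall's
inequality along a path of bounded length. Hence $s\hat G=O(e^{t_0|s|})$ for some
$t_0$, which we take larger than $|r_*-r_*'|$.

For $0\le\re s\le1$ and large $|s|$, the Volterra equations on the real line show
that $s\hat G$ is bounded. So $s\hat Ge^{t_0s}$ is of exponential type in the
quadrant outside a large disc, and it is bounded on the boundary of that region.
By the Phragm\'en--Lindel\"of principle it is bounded throughout:
\[
|\hat G|\le C|s|^{-1}e^{t_0|\re s|}.
\]
The lower quadrant follows by conjugation. For $t>t_0$, Jordan's lemma lets us
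deform the inverse Laplace integral onto $\mathcal C$. Only the finitely many
QNMs are crossed, and we obtain Eq.~(\ref{expansion}). \hfill$\square$

\section{CONCLUSIONS}

We have determined the size of the quasinormal spectrum of the canonical acoustic
black hole. The results are the following.

(i) Each multipole has finitely many QNMs. Formula (\ref{tower}) of
Refs.~\cite{Berti,Daghigh} correctly locates zeros of the continued function
$A$, but these zeros are not on the physical sheet.

(ii) The number of QNMs and the largest damping rate both equal
$\{[l(l+1)+\gamma]/E_*\}^{5/4}$ up to a bounded error. The leading coefficient
$E_*^{-5/4}$ lies between $1.469$ and $1.486$. We have not made the bounded error
explicit, so the theorem does not give the exact value of $N_l$ for a particular
small $l$.

(iii) After a finite time, Leaver's decomposition \cite{Leaver} into poles and a
cut integral holds exactly, with a finite sum over poles. The cut integral is the
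term from which the $t^{-2l-6}$ tail of Refs.~\cite{Berti,Xi} arises; we have not
rederived that exponent.

\end{document}
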